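\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\Split}{\textnormal{\texttt{Split}}}
\newcommand{\Prefix}{\textnormal{\texttt{Prefix Search}}}
\DeclareMathOperator{\universal}{Universal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Tight $\log\log n$ Bound for Element Distinctness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{element distinctness} problem, we are given $n$ values that we may
compare, and we must find two equal ones or establish that there are none.
This takes $\Theta(n\log n)$ comparisons in the worst case, but lists with many
repetitions can be far easier. Van der Hoog, Rotenberg, and Rutschmann [ESA'26]
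measure an algorithm against competitors that know the multiplicities of the
input values in advance. They prove that the best competitive ratio of a
deterministic algorithm is $\Theta(\log\log n)$. Their proof determines the
optimal cost for every pattern of multiplicities, using two algorithms and two
lower bounds. One may therefore ask:
\begin{quote}
\emph{Can the competitive ratio be found without first determining the optimum?}
\end{quote}
We show that it can. We run quicksort with exact medians on prefixes of doubling
length $T$, and leave a subproblem unsplit once its size is at most
$k\,2^{-T/k}$, where $k$ is its largest rank. If this yields no answer, then the
unsplit subproblems can be rearranged into an input, with the same
multiplicities, on which any given competitor needs more than $T/2$ comparisons.
A harmonic sum bounds the cost of a prefix by $O(T\log\log n)$, and a second
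harmonic sum gives the matching lower bound. The only outside result that we
need is linear-time selection.
\end{abstract}

\section{Introduction}

An instance of \emph{element distinctness} is a list $I$ of $n$ values from a
totally ordered set. An algorithm learns about $I$ by comparing entries, and has
to name two equal entries or declare that all entries differ.

\paragraph{Complexity.}
Sorting solves the problem with $O(n\log n)$ comparisons, which is optimal when
all values differ. It has long been known that repetitions help. Munro and
Spira~\cite[SICOMP'76]{MS} bounded the cost of sorting a multiset in terms of
its multiplicities, and Dobkin and Munro~\cite[TCS'80]{DM} studied the cost of
finding a most frequent value. Misra and Gries~\cite[SCP'82]{MG} showed how to
find the values that occur more than $n/k$ times with $O(n\log k)$ comparisons.

\paragraph{Universal optimality.}
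One can ask more of an algorithm than a good worst case: fix some structure of
the input, and let the algorithm compete with algorithms that were built for
this structure. Afshani, Barbay, and Chan~\cite[FOCS'09]{ABC} fix a point set
and let only its order of presentation vary. Haeupler, Wajc, and
Zuzic~\cite[STOC'21]{HWZ} fix the topology of a network, and speak of
\emph{universal optimality}. Ben-Eliezer, Grossman, and
Naor~\cite[ICALP'25]{BGN} and Ben-Eliezer, Grossman, Rozho\v{n}, and
T\v{e}tek~\cite[arXiv'26]{BGRT} consider randomized collision finding in a
function that is fixed up to relabeling.

\subsection{Better-than-worst-case element distinctness}

Van der Hoog, Rotenberg, and Rutschmann~\cite[ESA'26]{HRR} fix the pattern of
duplicates. Let $G(I)$ be the graph on $[n]=\{1,\dots,n\}$ that joins two
positions when they hold the same value. We write $\bG_n$ for the set of graphs
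that arise in this way, namely the disjoint unions of cliques. For an algorithm
$\cA$ and $G\in\bG_n$, put
\[
  \universal(\cA,G)=\max_{I:\;G(I)\cong G}
  \big(\text{number of comparisons that $\cA$ makes on $I$}\big).
\]
We call $\cA$ \emph{$f(n)$-competitive} if
$\universal(\cA,G)\le f(n)\cdot\universal(\cA',G)$ for all $G\in\bG_n$ and all
algorithms $\cA'$. The main theorem of~\cite{HRR} says that some deterministic
algorithm is $O(\log\log n)$-competitive, and that none is
$o(\log\log n)$-competitive (Theorems~5 and~3 there; all references to~\cite{HRR}
are to its arXiv version of November 2025).

\paragraph{The earlier proof.}
The only proof that we know of is the one in~\cite{HRR}. It expresses the
optimal cost for $G$ as the smaller of two minima over a threshold on the clique
sizes. The two expressions are attained by two algorithms, \texttt{Block Sorting}
and \texttt{Median Recursion}, each of which is run with $O(\log\log n)$
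parameter guesses in parallel. Each expression also needs its own lower bound.
The one for the sublinear regime is the more delicate: it passes to a subgraph
of $G$, analyzes a second reconstruction procedure through a matching between
two kinds of cliques, and then transfers the bound back to $G$.

\paragraph{Contributions.}
We give a short proof of both halves of the theorem
(Theorems~\ref{thm:lower} and~\ref{thm:upper}). It has one recursive procedure
and one reconstruction argument, and it uses no formula for the optimum, no
parallel guesses, and no division into linear and sublinear regimes.

The idea is to take the stopping rule of the algorithm from the adversary.
The adversary confines each element to an interval. After $T/2$ comparisons,
among any $k$ elements there are at least $k\,2^{-T/k}$ whose intervals share a
point. Our algorithm splits the first $T$ elements at medians until the block
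that ends at rank $k$ is at most this large. If it meets no duplicate, then its
blocks fit into the adversary's intervals one after another. The other elements
cause no difficulty, because $T/2$ comparisons touch at most $T$ positions.
So an unsuccessful run is itself a proof that every competitor is slow.
The argument also covers lists without duplicates, and it bounds the ratio by
$O(\log\log U)$ when the competitor's cost $U$ is smaller than $n$.

We do not reprove the other results of~\cite{HRR}, which concern the formula for
the optimum, preprocessing, order-competitiveness, and set intersection.

\paragraph{Origin of the ingredients.}
Searching for repeated values by splitting at medians goes back
to~\cite{MS,DM}, and our procedure is the \texttt{Median Recursion} of~\cite{HRR}
with a different stopping rule. Our adversary is a variant, phrased with
intervals, of the binary-tree adversary used in~\cite{HRR}. Adversaries of this
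kind are classical~\cite{AK,BGLY,BCR,ABC}, and we claim no novelty for ours.
Packing equal elements greedily into the adversary's state is the idea of Claim~4
in~\cite{HRR}. Our proof of Theorem~\ref{thm:lower} keeps the plan
of~\cite{HRR}, which is to find a depth that few elements exceed, but uses a
simpler hard input. What is new is the rank-dependent stopping rule on a prefix,
and the use of the resulting blocks as the lower bound (Lemma~\ref{lem:transfer}).

\section{Preliminaries}

Throughout, $n\ge2$ and $\log$ is the binary logarithm. Only the relative order
of the values matters, so we take them to be real numbers. A comparison of two
different positions has one of the outcomes $<$, $=$, $>$.

\paragraph{Algorithms and runtime.}
Algorithms are deterministic, and we count their comparisons. A competitor may
be tailored to $G$, but it must give a correct answer on every list. This
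includes any procedure whose comparisons certify its answer on the lists with
$G(I)\cong G$, since we can let it sort the input when it fails to obtain a
certificate within its bound. We use the theorem of Blum, Floyd, Pratt, Rivest,
and Tarjan~\cite[JCSS'73]{BFPRT}: an element of any prescribed rank among $s$
elements, with ties broken by position, can be found deterministically in $O(s)$
time and comparisons.

\paragraph{Clusters and thresholds.}
A \emph{cluster} of $I$ is a connected component of $G(I)$, that is, the set of
all positions that hold some one value. For sets $B,B'$ of positions, $B<B'$
means that each value in $B$ is strictly below each value in $B'$. For $T\ge0$
and $k\ge1$, define
\[
  \lambda_T(k)=\max\big\{1,\;k\,2^{-T/k}\big\}.
\]
This function is nondecreasing in $k$, and $1\le\lambda_T(k)\le k$.

\section{An algorithm for element distinctness}

The procedure \Split{} (Algorithm~\ref{alg:split}) works on a set $P$ of $p$
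positions, with a nondecreasing \emph{threshold} $\lambda\colon[p]\to[1,p]$. The
first call is $\Split(P,0)$. In a call $\Split(S,a)$, the number $a$ counts the
elements of $P$ that lie below $S$. Our algorithm \Prefix{}
(Algorithm~\ref{alg:prefix}) applies \Split{} to longer and longer prefixes of
the input. We call its iteration with parameter $T$ \emph{stage $T$}.

\begin{algorithm}[ht]
\caption{$\Split(S,a)$ with threshold $\lambda$}\label{alg:split}
\begin{algorithmic}[1]
\State If $S=\emptyset$ or $|S|\le\lambda(a+|S|)$, \textbf{return}
\State Select the element $\mu$ of rank $\lceil|S|/2\rceil$ in $S$, and compare
  it with the rest of $S$
\State If another element of $S$ equals $\mu$, output the pair and \textbf{halt}
\State Let $S_<$ and $S_>$ be the elements of $S$ below and above $\mu$
\State $\Split(S_<,\,a)$; \quad $\Split(S_>,\,a+|S_<|+1)$
\end{algorithmic}
\end{algorithm}

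\begin{algorithm}[ht]
\caption{\Prefix}\label{alg:prefix}
\begin{algorithmic}[1]
\For{$T=2,4,8,\dots$}
  \State $p\gets\min\{n,T\}$
  \State Run $\Split([p],0)$ with threshold $\lambda_T$
  \State If $p=n$ and every block is a singleton, output ``distinct'' and
    \textbf{halt}
\EndFor
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis of \Split.}
Suppose that \Split{} outputs no duplicate. Its \emph{blocks} are the nonempty
sets $S$ on which it returns in line~1, together with the singletons $\{\mu\}$
of all selected medians.

\begin{lemma}\label{lem:split}
$\Split(P,0)$ makes $O\big(\sum_{k=1}^{p}(1+\log\frac{p}{\lambda(k)})\big)$
comparisons. Unless it outputs a duplicate, its blocks form a partition
$B_1<\dots<B_q$ of $P$ with
\[
  |B_j|\le\lambda\big(|B_1|+\dots+|B_j|\big)\qquad\text{for all } j\in[q].
\]
In particular, equal elements of $P$ then lie in the same block.
\end{lemma}

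\begin{proof}
Rank the elements of $P$ from $1$ to $p$, breaking ties by position. A call
recurses only if $S_<<\{\mu\}<S_>$ is a partition of $S$. By induction, every
call $\Split(S,a)$ receives the elements of ranks $a+1,\dots,a+|S|$, and the
blocks are strictly ordered. The bound on $|B_j|$ is the test in line~1, or
follows from $\lambda\ge1$ if $B_j$ is a median.

A call that passes line~1 makes $O(|S|)$ comparisons, and we charge $O(1)$ to
each element of $S$. Both $S_<$ and $S_>$ have size at most $|S|/2$. So if the
element of rank $k$ is charged at recursion depth $i\ge0$, then
\[
  p/2^i\;\ge\;|S|\;>\;\lambda(a+|S|)\;\ge\;\lambda(k).
\]
This element is therefore charged at most $1+\log(p/\lambda(k))$ times.
\end{proof}

\paragraph{Analysis of \Prefix.}
By Lemma~\ref{lem:split}, every answer of \Prefix{} is correct. We bound the
cost of a stage here, and the number of stages in Section~\ref{sec:competitive}.

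\begin{lemma}\label{lem:stage}
Stage $T$ makes $O\big(T(1+\log\log p)\big)$ comparisons, where
$p=\min\{n,T\}$.
\end{lemma}

\begin{proof}
Put $h=\log p\ge1$. For $k\in[p]$ we have
\[
  \log\frac{p}{\lambda_T(k)}
  =\min\Big\{h,\;\log\frac pk+\frac Tk\Big\}
  \le\log\frac pk+\min\Big\{h,\frac Tk\Big\}.
\]
Both terms on the right are nonincreasing in $k$, and $p\le T$. Their sum over
$k\in[p]$ is thus at most
\[
  \int_0^p\log\frac px\,dx+\int_0^T\min\Big\{h,\frac Tx\Big\}\,dx
  \;=\;p\log e+T+T\ln h .
\]
Now apply Lemma~\ref{lem:split}.
\end{proof}

The same bound holds for the running time on a word RAM. A stage reads only $p$
entries, and the test in line~1 takes constant time if we round the exponent
$T/k$ up to an integer. The rounded threshold is still nondecreasing and lies
between $\max\{1,\lambda_T/2\}$ and $\lambda_T$, so none of our proofs is
affected.

\section{Lower bounds for element distinctness}

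Both remaining arguments use the same game between an algorithm and an adversary.

\paragraph{The strategy.}
The adversary keeps an open interval $J_x$ for each position $x$, initially
$(0,1)$. When two positions are compared, it names them $x$ and $y$ so that the
midpoint of $J_x$ is at most that of $J_y$. It answers that $x$ holds the smaller
value, replaces $J_x$ by its open left half, and replaces $J_y$ by its open right
half. Afterwards, $J_x$ lies entirely to the left of $J_y$.

The \emph{$M$-round game} ends when $M$ comparisons have been answered, or
earlier if the algorithm halts. Let $d_x$ be the number of these comparisons
that involve $x$. At the end, $J_x$ is a dyadic interval of length $2^{-d_x}$,
and $\sum_x d_x\le2M$. We call a list $I$ \emph{compatible} if $I[x]\in J_x$ for
all $x$. Since intervals only shrink, every answer given in the game is true for
every compatible list. Since they are open, some compatible list has no
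duplicates.

\begin{lemma}\label{lem:game}
After the $M$-round game against an algorithm $\cA$, the following hold.
\begin{enumerate}
\item[(a)] If $\cA$ makes at most $M$ comparisons on some compatible list, then
  the $n$ intervals are pairwise disjoint.
\item[(b)] Among any $k\ge1$ positions, there are at least $\lambda_{2M}(k)$
  whose intervals share a point.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On this list, $\cA$ halts having seen only the answers from the game. It
therefore gives the same output on all compatible lists. One of them has no
duplicates, so the output is ``distinct''. If two intervals met, this output
would be wrong for some compatible list.

(b) By the inequality of arithmetic and geometric means, the $k$ intervals have
total length at least $k\,2^{-2M/k}$. They all lie in $(0,1)$, so some point is
in at least $k\,2^{-2M/k}$ of them, and hence also in at least one.
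\end{proof}

\subsection{No algorithm is \texorpdfstring{$o(\log\log n)$}{o(log log n)}-competitive}

We find a number $d$ such that at most $n/d$ positions were compared more than
$d$ times. All other positions can be served by just $2^d$ values, and a
competitor that knows $d$ finds a duplicate among these in linear time.

\begin{theorem}\label{thm:lower}
For each algorithm $\cA$ and each $n\ge2$, there are $G\in\bG_n$ and an
algorithm $\cA'$ with
\[
  \universal(\cA,G)\ge\tfrac18\,n\log\log n
  \qquad\text{and}\qquad
  \universal(\cA',G)=O(n),
\]
where the hidden constant is absolute.
\end{theorem}

\begin{proof}
If $n<2^{16}$, let $G$ have no edges and let $\cA'$ sort its input. Playing
$M=\universal(\cA,G)$ rounds, both parts of Lemma~\ref{lem:game} together give
$n\,2^{-2M/n}\le1$. So $M\ge\frac12n\log n$, which suffices.

Let $n\ge2^{16}$, and play $M=\lfloor\frac18n\log\log n\rfloor$ rounds against
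$\cA$. Let $N_d$ be the number of positions $x$ with $d_x>d$. Some integer $d$
with $2\le d\le\frac12\log n$ satisfies $N_d\le n/d$. Otherwise, as
$\log\log n\ge4$, we would have
\[
  2M\;\ge\;\sum_x d_x\;=\;\sum_{d\ge0}N_d
  \;>\;\sum_{d=2}^{\lfloor(\log n)/2\rfloor}\frac nd
  \;\ge\;n\ln\frac{\log n}{4}
  \;>\;\tfrac14\,n\log\log n .
\]
Fix such a $d$ and put $m=\lfloor n/d\rfloor$. Then $2m\le n$. Also
$m\ge2^{d+1}$, because $n/d\ge2n/\log n\ge2\sqrt n\ge2^{d+1}$.

If $d_x\le d$, then $J_x$ contains one of the $2^d$ odd multiples of $2^{-d-1}$
in $(0,1)$, and we let $I[x]$ be such a point. For every other $x$, we pick any
$I[x]\in J_x$. Put $G=G(I)$. In each list whose graph is isomorphic to $G$, at
most $2^d$ clusters cover all but at most $m$ positions. Hence some value occurs
at least $m/2^d\ge2$ times among its first $2m$ entries.

In particular, the compatible list $I$ has a duplicate, so two intervals meet.
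By Lemma~\ref{lem:game}(a), $\cA$ makes at least $M+1$ comparisons on $I$.

The competitor $\cA'$ runs $\Split([2m],0)$ with the constant threshold
$m/2^{d+1}\ge1$, and sorts the input if this produces no duplicate. On a list
whose graph is isomorphic to $G$, no block could hold $m/2^d$ equal elements.
By Lemma~\ref{lem:split}, \Split{} thus outputs a duplicate, and it does so
within $O(m(d+3))=O(n)$ comparisons.
\end{proof}

\subsection{An \texorpdfstring{$O(\log\log n)$}{O(log log n)}-competitive algorithm}
\label{sec:competitive}

The blocks of stage $T$ obey the same bound $\lambda_T$ that
Lemma~\ref{lem:game}(b) guarantees after $T/2$ rounds. We use this to rearrange
our own input into a hard input for the competitor.

\begin{lemma}\label{lem:transfer}
Let $G\in\bG_n$, let $\cA'$ be any algorithm, and let $T\ge2$ be a power of two
with $\universal(\cA',G)\le T/2$. On each list $I$ with $G(I)\cong G$,
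\Prefix{} halts no later than in stage $T$.
\end{lemma}

\begin{proof}
Suppose that stage $T$ is reached and outputs no duplicate. Let
$B_1<\dots<B_q$ be its blocks, which partition $[p]$ for $p=\min\{n,T\}$. We
must show that $p=n$ and that all blocks are singletons.

Play the $(T/2)$-round game against $\cA'$. At most $p$ positions are compared.
Choose a set $X$ of exactly $p$ positions that contains them, so that
$J_x=(0,1)$ for all $x\notin X$.

For $j=q,q-1,\dots,1$ in turn, we remove from $X$ a set $X_j$ of $|B_j|$
positions whose intervals share a point. This is always possible. When we come
to $j$, exactly $k=|B_1|+\dots+|B_j|$ positions are left. By
Lemma~\ref{lem:game}(b), at least $\lambda_T(k)$ of their intervals share a
point, and $|B_j|\le\lambda_T(k)$ by Lemma~\ref{lem:split}.

Let $\pi$ be a permutation of $[n]$ that maps each $B_j$ onto $X_j$. It sends the
positions beyond $p$ to positions whose interval is $(0,1)$. A cluster $K$ of
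$I$ meets at most one block, so $\bigcap_{x\in K}J_{\pi(x)}$ is a nonempty open
interval. Pick a value in this interval for each cluster $K$, with different
values for different clusters, and write it at all positions of $\pi(K)$. This
defines a compatible list $I'$ with $G(I')\cong G(I)\cong G$.

By assumption, $\cA'$ makes at most $T/2$ comparisons on $I'$. So the intervals
are pairwise disjoint, by Lemma~\ref{lem:game}(a). It follows that
$|B_j|=|X_j|=1$ for all $j$. As $n\ge2$, it also follows that no interval equals
$(0,1)$, whence $p=n$. Stage $T$ therefore outputs ``distinct''.
\end{proof}

\begin{theorem}\label{thm:upper}
\Prefix{} is $O(\log\log n)$-competitive. That is, for an absolute constant $c$,
all $n\ge2$, all $G\in\bG_n$, and all algorithms $\cA'$,
\[
  \universal(\Prefix,G)\;\le\;c\,\max\{1,\log\log n\}\cdot\universal(\cA',G).
\]
\end{theorem}

\begin{proof}
Put $U=\universal(\cA',G)$. A correct algorithm makes at least one comparison,
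so $U\ge1$. Let $T^*$ be the power of two with $2U\le T^*<4U$. On a list with
$G(I)\cong G$, only stages $T\le T^*$ are executed, by
Lemma~\ref{lem:transfer}. Their parameters sum to less than $2T^*<8U$. By
Lemma~\ref{lem:stage}, their total cost is
\[
  O\big(U\,(1+\log\log\min\{n,4U\})\big). \qedhere
\]
\end{proof}

Together, Theorems~\ref{thm:lower} and~\ref{thm:upper} show that the optimal
deterministic competitive ratio for element distinctness is
$\Theta(\log\log n)$.

\end{document}
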